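\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\ct}{\chi_{\rm top}}

\title{Compactifications of homology cells and a cotangent residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, starting from Riemann--Roch, of Peternell's theorem that an even-dimensional K\"ahler compactification of a homology cell by a smooth hypersurface is projective space, and of his dichotomy in odd dimensions. A congruence extends the conclusion to all dimensions $n\not\equiv 7 \bmod 8$. In the remaining dimensions we recover his criterion $h^0(\sO_X(1))\geq 2$ only under an additional hypothesis.
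\end{abstract}

\maketitle

\section{Introduction}

The classification of the compactifications of $\CC^n$ with $b_2=1$ is one of Hirzebruch's problems \cite{Hi54}. Fujita \cite{Fu80} conjectured that, in the K\"ahler case with smooth boundary, the homology of the open part already forces the compactification to be projective space. Call a pair $(X,Y)$ \emph{standard} if $X\simeq\PP_n$ and $Y$ is a hyperplane. We prove

\begin{theorem}\label{main}
Let $Y$ be a smooth connected hypersurface in a compact K\"ahler manifold $X$ of dimension $n\geq 2$. Suppose that $H_p(Y,\ZZ)\to H_p(X,\ZZ)$ is bijective for $0\leq p\leq 2n-2$, and put $\sO_X(1)=\sO_X(Y)$.
\begin{enumerate}
\item For even $n$, the pair $(X,Y)$ is standard.
\item For odd $n$, either the pair is standard, or $X$ is Fano of index $\frac{n+1}{2}$, the ample bundle $\sO_X(1)$ generates ${\rm Pic}(X)$, and $c_{n-1}(X)=n(n+1)$.
\item The pair is standard whenever $n\not\equiv 7 \bmod 8$.
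\item The pair is standard if $Y$ lies in a pencil in $|\sO_X(1)|$ whose members have at most isolated singularities. Such a pencil exists if $Y\cap Z$ is smooth for some $Z\in|\sO_X(1)|$, $Z\neq Y$.
\end{enumerate}
\end{theorem}

The restriction $n\geq2$ is needed, since a point on any curve satisfies the homological condition. As $H_p(X,Y;\ZZ)\simeq H^{2n-p}(X\setminus Y,\ZZ)$, we obtain

\begin{corollary}
If $n\geq 2$ and $n\not\equiv7\bmod 8$, every K\"ahler compactification of $\CC^n$ by a smooth connected hypersurface is standard.
\end{corollary}

Chi Li and Zhou \cite{LZ24} proved the corollary in all dimensions using symplectic homology. Items (1) and (2) are due to Peternell \cite{Pe24}, after work of van de Ven \cite{vdV62} and Fujita \cite{Fu80} in low dimensions. Ping Li added the case $n\equiv1\bmod4$; see the joint paper \cite{LP25}. The case $n\equiv 3\bmod 8$ in (3) appears to be new for $n>3$.

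We keep Peternell's idea of comparing $c_1c_{n-1}(X)$ with $c_1c_{n-2}(Y)$. The proofs in \cite{Pe24,LP25} take these numbers from the theorem of Libgober and Wood \cite{LW90}, which is not used here. Instead we factor the Chern polynomial into linear factors with constant coefficients. The required identity is then the residue of a product of three cotangents, and the two cases of the theorem are the two orderings of one pair of numbers. Apart from basic topology and K\"ahler geometry, the proof of (1) and (2) uses only Riemann--Roch and the Kobayashi--Ochiai theorem.

\medskip
\noindent\textbf{What is not proved.}
The third assertion of \cite[Theorem 1.1]{Pe24} is that the pair is standard if $n$ is odd and $h^0(X,\sO_X(1))\geq2$. For $n\not\equiv 7\bmod 8$ this follows from (3), with no assumption on sections. For $n=7$ it follows from a known result recalled at the end of Section 3. For $n\equiv7\bmod 8$, $n\geq15$, we prove only the weaker statement (4). The argument in \cite{Pe24,LP25} relies on the smoothness of $Y\cap Z$ for general $Z$, which we have been unable to justify. We explain this at the end of Section 3.

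\section{Proof of Theorem \ref{main}(1) and (2)}

Let $x\in H^2(X,\ZZ)$ be the class of $Y$. The first statement goes back to Sommese \cite{So76} and Fujita \cite{Fu80}.

\begin{proposition}\label{basic}
We have $H^*(X,\ZZ)=\ZZ[x]/(x^{n+1})$, $H^*(Y,\ZZ)=\ZZ[x]/(x^{n})$ and $\int_X x^n=1$. The Hodge numbers of $X$ and $Y$ are those of $\PP_n$ and $\PP_{n-1}$, and $\sO_X(1)$ is an ample generator of ${\rm Pic}(X)$.
\end{proposition}

\begin{proof}
For $k\leq 2n-2$, multiplication by $x$ is the composite
$$H^k(X,\ZZ)\to H^k(Y,\ZZ)\simeq H_{2n-2-k}(Y,\ZZ)\to H_{2n-2-k}(X,\ZZ)\simeq H^{k+2}(X,\ZZ),$$
and both arrows are bijective. So $x^k$ generates $H^{2k}(X,\ZZ)\simeq\ZZ$ for $k\leq n$. A K\"ahler class is a multiple of $x$, and a positive one because $Y$ has positive volume. Hence $\sO_X(1)$ is ample and $\int_Xx^n=1$.

A holomorphic $1$-form $\alpha\neq0$ would give a nonzero class $[i\alpha\wedge\bar\alpha]$ of square zero, whereas $x^2\neq0$. Thus $H^1(X,\ZZ)=0$, and all odd cohomology vanishes. The remaining claims follow from the Hodge decomposition and the exponential sequence.
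\end{proof}

We regard Chern classes as numbers by means of the powers of $x$, and write $e_k$ for the $k$-th elementary symmetric function.

Let $V$ be a projective manifold of dimension $m$ with Chern roots $\alpha_j$. Hirzebruch's Riemann--Roch formula for the $\chi_y$-genus \cite[\S21.3]{Hi66}, written in the variable $s=\frac{1-y}{1+y}$, is
\begin{equation}\label{RR}
\sum_p\chi(V,\Omega^p_V)\,(1-s)^p(1+s)^{m-p}=\int_V\prod_j\alpha_j(s+\coth\alpha_j).
\end{equation}
The series $t(s+\coth t)$ has constant term $1$. So the right side can be computed from any factorization of $c(V)$ into linear factors, however many there are.

The next lemma is a special case of the identity in \cite{LW90}. Cotangent residues of this kind are classical; see \cite{HZ74}.

\begin{lemma}\label{res}
Let $V$ be a projective manifold with the Hodge numbers of $\PP_{N-1}$, $N\geq2$, and let $x\in H^2(V,\ZZ)$ satisfy $\int_Vx^{N-1}=1$. If $c(V)=\prod_{i=1}^N(1+a_ix)$ with $a_i\in\CC$ and $\prod a_i=1$, then
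$$e_1(a)\,e_{N-2}(a)=N\tbinom N2 .$$
\end{lemma}

\begin{proof}
The right side of (\ref{RR}) equals
$$\operatorname{Res}_{t=0}\ \prod_{i=1}^N(s+\coth a_it)\,dt .$$
The left side is the same as for $\PP_{N-1}$, so this polynomial in $s$ is unchanged if every $a_i$ is replaced by $1$. Since $\coth t=\frac1t+\frac t3+\cdots$, its coefficient of $s^{N-1}$ is $e_1(a^{-1})$, and its coefficient of $s^{N-3}$ is
$$\frac13\sum_{j<k}\ \sum_{i\neq j,k}\frac{a_i}{a_ja_k}=\frac13\Big(e_1(a)\,e_2(a^{-1})-(N-1)\,e_1(a^{-1})\Big).$$
Hence $e_1(a)e_2(a^{-1})=e_1(a)e_{N-2}(a)$ also takes the same value as for $a=(1,\dots,1)$.
\end{proof}

\begin{proposition}\label{two}
Let $X$ be a projective manifold of dimension $n\geq2$ and $Y\subset X$ a smooth hypersurface whose class $x$ satisfies $\int_Xx^n=1$. Suppose that $X$ and $Y$ have the Hodge numbers of $\PP_n$ and $\PP_{n-1}$, and put $r=c_1(X)$. Then either $r=n+1$, or $r=\frac{n+1}2$ and $c_{n-1}(X)=n(n+1)$.
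\end{proposition}

\begin{proof}
The class $c(X)/(1+x)$ is a polynomial in $x$ of degree at most $n$, and it restricts to $c(Y)$. Factoring it over $\CC$ gives
\begin{equation}\label{roots}
c(X)=(1+x)\prod_{i=1}^n(1+\beta_ix),\qquad c(Y)=\prod_{i=1}^n(1+\beta_ix).
\end{equation}
The Euler numbers $\ct(Y)=n$ and $\ct(X)=n+1$ show that
\begin{equation}\label{euler}
e_{n-1}(\beta)=n,\qquad e_n(\beta)=1 .
\end{equation}
So Lemma \ref{res} applies to both factorizations in (\ref{roots}). With $v=e_{n-2}(\beta)$, it gives
$$(r-1)\,v=n\tbinom n2,\qquad r\,(v+n)=(n+1)\tbinom{n+1}2 .$$
Put $u=n(r-1)$. The first equation and the difference of the two become
$$uv=n^2\cdot\tbinom n2,\qquad u+v=n^2+\tbinom n2 .$$
Therefore $\{u,v\}=\{n^2,\binom n2\}$. If $u=n^2$, then $r=n+1$. Otherwise $r=\frac{n+1}2$ and $c_{n-1}(X)=n+v=n+n^2$.
\end{proof}

By Proposition \ref{basic}, this applies to the pair in Theorem \ref{main}, and $-K_X=\sO_X(r)$ with $r\in\ZZ$. The Kobayashi--Ochiai theorem \cite{KO73} says that an $n$-dimensional projective manifold with an ample line bundle $L$ and $-K_X=(n+1)L$ is $(\PP_n,\sO(1))$. So the pair is standard if $r=n+1$. The other value $r=\frac{n+1}{2}$ is an integer only for odd $n$. This proves (1) and (2). \qed

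\section{The odd-dimensional case}

Throughout this section $(X,Y)$ is a pair as in Theorem \ref{main} which is not standard. Thus $n$ is odd, $r=\frac{n+1}2$, and $e_{n-2}(\beta)=n^2$. For $n=3$ the last equation reads $r-1=9$, which is false. Hence $n\geq5$.

Put $\delta_i=\beta_i-1$, and consider the integers
$$g_j=e_j(\delta),\qquad \sigma_j=\sum_i\delta_i^{\,j}\qquad(1\leq j\leq n).$$
In particular $g_1=r-1-n=-\frac{n+1}2$. We need three familiar kinds of congruence. The first is the one used by Ping Li \cite{LP25}, and the second is Schwarzenberger's condition. Riemann--Roch congruences like the third are used in low dimensions in \cite{Fu80,LW90,De15}.

\begin{lemma}\label{cong}
\begin{enumerate}
\item[(a)] All $g_j$ are even.
\item[(b)] If $P\in\ZZ[t]$ has degree at most $n$ and $P(\ZZ)\subset8\ZZ$, then $\sum_iP(\delta_i)\in8\ZZ$.
\item[(c)] $\sigma_2+2\sigma_1\equiv0\bmod 8$.
\end{enumerate}
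\end{lemma}

\begin{proof}
(a) By Wu's formula \cite[\S11]{MS74}, the Stiefel--Whitney classes of $X$ are determined by the Steenrod squares on $H^*(X,\mathbb F_2)=\mathbb F_2[x]/(x^{n+1})$. These are the same as for $\PP_n$. So $c(X)\equiv(1+x)^{n+1}$ mod $2$, that is, $\prod(t+\beta_i)\equiv(t+1)^n$. Now replace $t$ by $t-1$.

(b) Let $L=\sO_X(1)$. As $H^*(X,\ZZ)=\ZZ[x]/(x^{n+1})$, the Atiyah--Hirzebruch spectral sequence \cite{AH61} degenerates, and the powers of $L$ span the topological $K$-group of $X$. Write $T_X-L+1=\sum m_kL^k$ with $m_k\in\ZZ$. Comparing Chern characters gives $\sum_i\beta_i^j=\sum_km_kk^j$ for $0\leq j\leq n$. Hence $\sum_iP(\delta_i)=\sum_km_kP(k-1)$.

(c) The class $\xi=T_X-(n-2)L$ has $c_1=g_1+3$ and $2\,{\rm ch}_2=\sigma_2+2\sigma_1+3$. By Riemann--Roch,
$$\chi\big(X,(1-L^{-1})^{n-2}\big)=\int_Xx^{n-2}\,{\rm td}(\xi)=\frac{3(g_1+3)^2-3-(\sigma_2+2\sigma_1)}{24}.$$
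This is an integer, and $(g_1+3)^2\equiv1\bmod 8$ by (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By (a) and Newton's identities, every $\sigma_j$ is even, $\sigma_j\equiv\pm jg_j\bmod4$, and
$$\sigma_4=g_1^4-4g_1^2g_2+4g_1g_3+2g_2^2-4g_4\equiv0\bmod 8 .$$
Let $j$ be odd with $3\leq j\leq n$. The polynomial $2t^j+t^4-t^2-2t$ is divisible by $8$ at every even and every odd integer. So (b) and (c) give $2\sigma_j\equiv0\bmod8$. Therefore $4$ divides $jg_j$ for odd $j\geq3$, and by (a) it does so for even $j$ as well.

The polynomial $G(t)=\prod(t+\delta_i)$ satisfies $G(1)=1$ and $G'(1)=n$ by (\ref{euler}). Thus
$$\sum_{j=1}^njg_j=nG(1)-G'(1)=0 .$$
It follows that $4$ divides $g_1=-\frac{n+1}2$, so $n\equiv7\bmod 8$.
\end{proof}

For (4) we follow the plan of \cite{Pe24} and descend to a hypersurface in $Y$. Its cohomology is controlled by the classical parity argument for vanishing cycles.

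\begin{proof}[Proof of Theorem \ref{main}(4)]
Let $(Y_t)$ be a pencil as in the statement. Its general member is smooth and diffeomorphic to $Y$. Suppose that some member has an isolated singular point. Every smoothing of an isolated hypersurface singularity contains its Milnor fibre, and in the even complex dimension $n-1$ this fibre contains a vanishing sphere of self-intersection $\pm2$; see \cite[Chapters 1--3]{AGV88}. But by Proposition \ref{basic}, every self-intersection number in $H_{n-1}(Y,\ZZ)$ is a square. Hence all members are smooth.

The base locus $W$ is then smooth: if the differentials of two generators were dependent at a point of $W$, some member would be singular there. The blow-up of $X$ along $W$ is a differentiable fibre bundle over $\PP_1$ with fibre $Y$. So $\ct(X)+\ct(W)=2\ct(Y)$, which gives $\ct(W)=n-1$.

By the Lefschetz theorem and duality, $W$ has the Betti numbers of $\PP_{n-2}$ outside the odd degree $n-2$. Thus $\ct(W)=n-1-b_{n-2}(W)$, and $b_{n-2}(W)=0$. So $W$ has the Hodge numbers of $\PP_{n-2}$. Proposition \ref{two}, applied to $(Y,W)$, yields $c_1(Y)\in\{n,\frac n2\}$. This contradicts $c_1(Y)=r-1=\frac{n-1}2$.

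Finally, suppose that the scheme $Y\cap Z$ is smooth. Then the singular locus of any member of the pencil spanned by $Y$ and $Z$ misses the ample divisor $Y$, and is therefore finite.
\end{proof}

\noindent\textbf{Remarks.}
(i) A Fano sixfold with the integral cohomology ring of $\PP_6$ is $\PP_6$; see \cite{LW90,De15}. Applied to $Y$, which would have index $3$, this excludes $n=7$. The first dimension left open is $15$.

(ii) Assuming only $h^0(X,\sO_X(1))\geq2$, the argument in \cite{Pe24,LP25} chooses a general $Z\in|\sO_X(1)|$ and makes two assertions.

The first is that $Y\cap Z$ is smooth, because its class generates $H^4(X,\ZZ)$. The multiplicity-one criterion \cite[Proposition 7.2]{Ful84} cited there gives smoothness only at the generic point, and Bertini's theorem gives nothing along the base locus.

The second is that $H_q(Y\cap Z,\CC)\to H_q(Y,\CC)$ is bijective for $q\leq 2n-4$, by Mayer--Vietoris. This is not a formal consequence of the acyclicity of $X\setminus Y$ and $X\setminus Z$. Two general quadrics in $\PP_4$ have $\CC$-acyclic complements, yet they meet in a surface with $b_2=6$.

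The proof of (4) supplies the second assertion once the first is granted. To obtain the criterion $h^0\geq 2$ for $n\equiv7\bmod8$, $n\geq15$, it remains to exclude members of $|\sO_X(1)|$ with non-isolated singularities.

\end{document}
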